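\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Convergence Proof for\\ Particle Mean-Field Variational Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
PArticle VI (PAVI), an algorithm of Du, Wang, Zhang and Zhong, represents each marginal of a mean-field approximation by finitely many particles. We give a short proof of its non-asymptotic Wasserstein error bound, with the original hypotheses and rate and with explicit universal constants. We view PAVI as a stochastic gradient Langevin algorithm for a strongly convex function of the whole particle array. Jensen's inequality and an integral over particle spacings then place the corresponding Gibbs measure near the mean-field solution. The proof also avoids a step of the original argument that we show to be invalid.
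\end{abstract}

\section{Introduction}

Variational inference replaces a posterior distribution by the closest member of a tractable family \cite{BKM17}. In mean-field variational inference (MFVI), the target is a density $p\propto e^{-V}$ on $\R^m$, the family $\mathcal Q$ consists of the absolutely continuous product measures, and one seeks
\begin{equation}\label{eq:mfvi}
q_*=\operatorname*{argmin}_{q\in\mathcal Q}\KL(q\|p).
\end{equation}
Lacker \cite{Lac23} described the Wasserstein gradient flow of this problem by a McKean--Vlasov diffusion. Du, Wang, Zhang and Zhong \cite{DWZZ} turned that diffusion into an algorithm, PAVI, with $N$ particles per coordinate and step size $h$. Their main theorem concerns an $\alpha$-strongly convex, $L$-smooth potential $V$. It states that the Wasserstein error decays geometrically to a level of order $\sqrt{m\log N/(\alpha N)}+L\sqrt{mh}/\alpha$. The implied constant is universal, so the particle term does not involve $L$.

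\paragraph{Contributions}
We prove this theorem at full strength by changing the object with which the algorithm is compared. Earlier arguments use independent samples from $q_*$, whose drift differs from that of the particles. We use the Gibbs measure of the particle system itself. The dynamical part of the proof becomes the textbook coupling for Langevin Monte Carlo, and what remains is a one-page estimate in which time does not appear. We need no rematching of particles along the trajectory, no permuted Brownian motions, no Poincar\'e inequality, and no theorem on the convergence of empirical measures.

\paragraph{Related work}
The proof in \cite{DWZZ} couples PAVI to a stationary array of independent particles, matches the two arrays optimally at every step, and finishes with a bound of Bobkov and Ledoux \cite{BL19}. Its key recursion is false as stated; see Remark~\ref{rem:example}. Nguyen and Vu \cite{NV26} develop the same kind of coupling for potentials that need not be convex. They observe that it leaves a nonvanishing drift discrepancy, which they estimate. As a result, the particle term in their bound (1.2) carries a factor $1+\kappa/\alpha$, where $\kappa$ is a drift sensitivity with the general bound $\kappa\le\sqrt m\,L$. This does not give a universal constant. We know of no earlier complete proof of the theorem as stated in \cite{DWZZ}.

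Several of our ingredients have precedents. Kook et al.\ \cite{KZCEL24} separate sampling error from particle error through a finite-particle Gibbs measure, and strong convexity of a particle potential is exploited by Malrieu \cite{Mal01}. The coupling in Lemma~\ref{lem:dynamic} follows \cite{Dal17,DK19,DM19}. The random indices in Lemma~\ref{lem:lift} are close to the random permutations of \cite{DWZZ}. Convexity along monotone maps goes back to McCann \cite{McC97} and is applied to MFVI in \cite{LMY24}. Exponential spacings are familiar from rank-based diffusions \cite{PP08,Rey15}, and the concave density-quantile function is a standard tool in \cite{BL19}. Our interpolation of two arrays is modeled on the section--projection inequality of Rogers and Shephard \cite{RS58}. The part we believe to be new is Lemma~\ref{lem:static}, which combines these ideas into a particle bound free of $L$.

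\paragraph{Outline}
Sections~\ref{sec:mfvi} and~\ref{sec:algo} set up the problem and the algorithm. The theorem is stated in Section~\ref{sec:theory} and proved in Section~\ref{sec:proofs}, using two elementary lemmas from Section~\ref{sec:tech}. Section~\ref{sec:disc} has closing comments.

\paragraph{Notation}
We write $[N]=\{1,\dots,N\}$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for arrays, and $\|A\|_{L^2}=(\E\|A\|^2)^{1/2}$. An array $A$ has entries $A^{i,j}$, rows $A^{i,:}$ and columns $A^{:,j}$. The sorted entries of $x\in\R^N$ are $x_{(1)}\le\dots\le x_{(N)}$. Measures are identified with their densities, $H(q)=-\int q\log q$ is the entropy, and $\W$ is the 2-Wasserstein distance. For random measures, put $D(\mu,\nu)=\sqrt{\E\W^2(\mu,\nu)}$. By Minkowski's inequality, $D$ satisfies the triangle inequality.

\section{Mean-field variational inference}\label{sec:mfvi}

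The hypothesis on the target is the same as in \cite{DWZZ}.

\begin{assumption}\label{ass}
$V\in C^2(\R^m)$, and $\alpha I\preceq\nabla^2V\preceq LI$ everywhere for some $0<\alpha\le L<\infty$.
\end{assumption}

Under this assumption, \eqref{eq:mfvi} has a unique solution $q_*=q_*^1\otimes\dots\otimes q_*^m$. It is $\alpha$-strongly log-concave, and it is the unique positive product density with $V\in L^1(q_*)$ that satisfies the first-order condition
\begin{equation}\label{eq:fixed}
q_*^i(x)\propto\exp\bigl(-\E_{y\sim q_*}[V(y)\mid y_i=x]\bigr),\qquad i\in[m];
\end{equation}
see \cite[Theorem 1.1]{LMY24}. This is the only result on MFVI that we use. Differentiating \eqref{eq:fixed} under the expectation shows that each $q_*^i$ is $C^1$, with
\begin{equation}\label{eq:score}
\E_{y\sim q_*}[\partial_iV(y)\mid y_i=x]=-(q_*^i)'(x)/q_*^i(x).
\end{equation}

\section{The particle algorithm and its potential}\label{sec:algo}

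\subsection{PArticle VI}

An array $A\in\R^{m\times N}$ represents the product measure
\[
q_A=q_A^1\otimes\dots\otimes q_A^m,\qquad q_A^i=\frac1N\sum_{j=1}^N\delta_{A^{i,j}}.
\]
PAVI starts from a possibly random array $X_0$. At step $n$, it draws a batch $z_n^1,\dots,z_n^B$ independently from $q_{X_n}$, and an independent array $\xi_n$ of i.i.d.\ standard normal variables. It then sets
\begin{equation}\label{eq:pavi}
X_{n+1}=X_n-hG_n+\sqrt{2h}\,\xi_n,\qquad
G_n^{i,j}=\frac1B\sum_{b=1}^B\partial_iV\bigl(z_n^b[i\leftarrow X_n^{i,j}]\bigr),
\end{equation}
where $z[i\leftarrow x]$ is $z$ with its $i$-th coordinate replaced by $x$.

\subsection{A potential on arrays}

Let $J$ be uniform on $[N]^m$ and put $A^J=(A^{1,J_1},\dots,A^{m,J_m})$. Then
\begin{equation}\label{eq:index}
A^J\sim q_A,\qquad N\,\E_J\|A^J\|^2=\|A\|^2.
\end{equation}
Define a potential and a probability density on $\R^{m\times N}$ by
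\[
F(A)=N\,\E_JV(A^J)=N\int V\dd q_A,\qquad \Pi\propto e^{-F}.
\]
Lemma~\ref{lem:lift} shows that $\alpha I\preceq\nabla^2F\preceq LI$ and that $G_n$ is an unbiased estimate of $\nabla F(X_n)$. Thus \eqref{eq:pavi} is a stochastic gradient Langevin algorithm with target $\Pi$.

\section{Theoretical analysis}\label{sec:theory}

The following is the main theorem of \cite{DWZZ}, with $C=10$ as its universal constant.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, $N\ge2$, $B\ge1$ and $0<h<\alpha/(4L^2)$. Then for every $n\ge0$, the iterates \eqref{eq:pavi} satisfy
\[
\sqrt{\E\W^2(q_{X_n},q_*)}\le(1-\alpha h/2)^{n/2}\sqrt{\E\W^2(q_{X_0},q_*)}
+10\sqrt{\frac{m\log N}{\alpha N}}+\frac{3L\sqrt{mh}}{\alpha}.
\]
\end{theorem}

\begin{remark}[Comparison with independent samples]\label{rem:example}
Let $Y\in\R^{m\times N}$ have i.i.d.\ columns with law $q_*$. The recursion lemma in \cite[Section 5.1]{DWZZ} is used there to derive a bound which, for square-integrable $X_0$, gives
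\begin{equation}\label{eq:false}
\limsup_{n\to\infty}D(q_{X_n},q_*)\le2D(q_Y,q_*)+4L\sqrt{mh}/\alpha.
\end{equation}
The block theorem in \cite[Section 4]{DWZZ} also implies \eqref{eq:false}. Section~\ref{sec:example} gives a Gaussian target for which \eqref{eq:false} fails, so neither of those two statements holds in general. The faulty step is the contraction claim of \cite[Section 5.7]{DWZZ}. It requires the drifts computed from $q_{X_n}$ and from $q_*$ to agree when the two coupled arrays coincide. Our proof of Theorem~\ref{thm:main} does not depend on this remark.
\end{remark}

\section{Proofs}\label{sec:proofs}

The hypotheses of Theorem~\ref{thm:main} are in force throughout. Translating $V$, $q_*$ and all columns by the same vector, we may assume that $\nabla V(0)=0$. Both $q_*$ and $\Pi$ have Gaussian tails and log-densities of at most quadratic growth, which justifies the integrations by parts below.

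\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from two lemmas, proved in Sections~\ref{sec:dynamic} and~\ref{sec:static}.

\begin{lemma}\label{lem:dynamic}
Let $(X_0,Z_0)$ be a square-integrable pair of arrays with $Z_0\sim\Pi$. PAVI started at $X_0$ can be coupled with a process $(Z_t)_{t\ge0}$ started at $Z_0$ so that $Z_t\sim\Pi$ for all $t$ and
\[
\|X_n-Z_{nh}\|_{L^2}\le(1-\alpha h/2)^{n/2}\|X_0-Z_0\|_{L^2}+3L\sqrt{mNh}/\alpha.
\]
\end{lemma}

\begin{lemma}\label{lem:static}
If $Z\sim\Pi$, then
\[
\delta^2:=\E\W^2(q_Z,q_*)\le\frac{m(4+5\log N)}{\alpha(N-1)}.
\]
\end{lemma}

By \eqref{eq:index}, the coupling $(A^J,\tilde A^J)$ gives $\W(q_A,q_{\tilde A})\le\|A-\tilde A\|/\sqrt N$. Equality holds when each row of $A$ is ordered like the corresponding row of $\tilde A$. Indeed, any coupling of $q_A$ and $q_{\tilde A}$ couples their marginals, and monotone matching is optimal on the line.

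We may assume that $D(q_{X_0},q_*)<\infty$, so that $X_0$ is square-integrable. Draw $Z_0\sim\Pi$, and permute each row of $X_0$ into the order of the corresponding row of $Z_0$. The rule \eqref{eq:pavi} commutes in law with permutations within rows, so this changes the law of no $q_{X_n}$. Now
\[
\|X_0-Z_0\|_{L^2}/\sqrt N=D(q_{X_0},q_{Z_0})\le D(q_{X_0},q_*)+\delta,
\]
and Lemma~\ref{lem:dynamic} yields
\[
D(q_{X_n},q_*)\le\frac{\|X_n-Z_{nh}\|_{L^2}}{\sqrt N}+\delta
\le(1-\alpha h/2)^{n/2}D(q_{X_0},q_*)+2\delta+\frac{3L\sqrt{mh}}{\alpha}.
\]
For $N\ge2$ we have $4\le6\log N$ and $N-1\ge N/2$. Lemma~\ref{lem:static} therefore gives $\delta^2\le22m\log N/(\alpha N)$, and $2\sqrt{22}<10$. \qed

\subsection{Proof of Lemma~\ref{lem:dynamic}}\label{sec:dynamic}

Put $d=mN$. Let $\beta$ be a standard Brownian motion in $\R^{m\times N}$, independent of $(X_0,Z_0)$, and let $Z$ solve $\mathrm dZ_t=-\nabla F(Z_t)\dd t+\sqrt2\dd\beta_t$. This Langevin diffusion preserves $\Pi$. Run \eqref{eq:pavi} with $\xi_n=(\beta_{(n+1)h}-\beta_{nh})/\sqrt h$, using fresh randomness for the batches. With $\phi(A)=A-h\nabla F(A)$, we have
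\begin{equation}\label{eq:step}
X_{n+1}-Z_{(n+1)h}=\phi(X_n)-\phi(Z_{nh})+R_n-h\zeta_n,
\end{equation}
where
\[
R_n=\int_{nh}^{(n+1)h}[\nabla F(Z_t)-\nabla F(Z_{nh})]\dd t,\qquad \zeta_n=G_n-\nabla F(X_n).
\]

We bound these terms using Lemma~\ref{lem:lift}. Since $hL<1$, the map $\phi$ is $(1-\alpha h)$-Lipschitz. Integration by parts gives $\alpha\E\|Z_t\|^2\le\E\langle\nabla F(Z_t),Z_t\rangle=d$. Hence, for $t\le h<\alpha/(4L^2)$,
\[
\|Z_{nh+t}-Z_{nh}\|_{L^2}\le tL\sqrt{d/\alpha}+\sqrt{2td}\le2\sqrt{td}.
\]
Writing $e_n=\|X_n-Z_{nh}\|_{L^2}$, we obtain
\[
\E\|R_n\|^2\le\Bigl(\int_0^h2L\sqrt{td}\dd t\Bigr)^2\le2L^2dh^3,\qquad
\E\|\zeta_n\|^2\le L^2\E\|X_n\|^2\le2L^2(e_n^2+d/\alpha).
\]
Given $X_n$ and the whole path $Z$, the array $\zeta_n$ has mean zero. It is therefore orthogonal to the other terms on the right of \eqref{eq:step}. By convexity of the square,
\begin{align*}
e_{n+1}^2&\le\bigl((1-\alpha h)e_n+\|R_n\|_{L^2}\bigr)^2+h^2\E\|\zeta_n\|^2\\
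&\le(1-\alpha h)e_n^2+\frac{\E\|R_n\|^2}{\alpha h}+h^2\E\|\zeta_n\|^2
\le(1-\alpha h/2)e_n^2+\frac{4L^2dh^2}{\alpha},
\end{align*}
where the last step uses $2L^2h^2\le\alpha h/2$. Iterating gives $e_n^2\le(1-\alpha h/2)^ne_0^2+8L^2dh/\alpha^2$. Take square roots. \qed

\subsection{Proof of Lemma~\ref{lem:static}}\label{sec:static}

Put $k=N-1$, and let $a_{i,j}$ be the $j/N$-quantile of $q_*^i$, with $a_{i,0}=-\infty$ and $a_{i,N}=+\infty$. Define a weighted sum of the spacings of an array by
\[
\ell(A)=\sum_{i=1}^m\sum_{j=1}^kq_*^i(a_{i,j})\bigl(A^{i,:}_{(j+1)}-A^{i,:}_{(j)}\bigr).
\]

\subsubsection{Step 1: A lower bound on the potential}

We show that every array $A$ satisfies
\begin{equation}\label{eq:tangent}
\frac{F(A)}N\ge\E_{q_*}V+\ell(A)-m+\frac\alpha2\W^2(q_A,q_*).
\end{equation}
Let $y\sim q_*$, and let $T_i$ be the step function equal to $A^{i,:}_{(j)}$ on $(a_{i,j-1},a_{i,j}]$. Then $T(y)=(T_1(y_1),\dots,T_m(y_m))$ has law $q_A$. Strong convexity of $V$ gives
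\[
\frac{F(A)}N=\E V(T(y))\ge\E V(y)+\E\langle\nabla V(y),T(y)-y\rangle+\frac\alpha2\W^2(q_A,q_*).
\]
By \eqref{eq:score} and integration by parts,
\[
\E\bigl[\partial_iV(y)(T_i(y_i)-y_i)\bigr]
=-\int(q_*^i)'(x)\,(T_i(x)-x)\dd x
=\sum_{j=1}^kq_*^i(a_{i,j})\bigl(A^{i,:}_{(j+1)}-A^{i,:}_{(j)}\bigr)-1.
\]
Summing over $i$ proves \eqref{eq:tangent}.

\subsubsection{Step 2: Jensen's inequality}

Let $Y$ be independent of $Z$ and have i.i.d.\ columns with law $q_*$. The entries of $Y$ are independent, so $Y^J\sim q_*$ and $\E F(Y)=N\E_{q_*}V$. We apply $\E\log S\le\log\E S$ to
\[
S=\frac{\Pi(M)}{\Pi(Z)}\cdot\frac{e^{-k\ell(Z)}}{\prod_{j=2}^Nq_*(Y^{:,j})},
\qquad\text{where}\quad M=\frac{Z+kY}N.
\]
Convexity gives $F(M)\le F(Z)/N+kF(Y)/N$. Together with \eqref{eq:tangent}, this yields
\begin{align}
\E\log S&=\E F(Z)-\E F(M)-k\E\ell(Z)+kH(q_*)\notag\\
&\ge k\Bigl(\frac{\E F(Z)}N-\E_{q_*}V-\E\ell(Z)+H(q_*)\Bigr)
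\ge k\Bigl(\frac\alpha2\delta^2-m+H(q_*)\Bigr).\label{eq:lower}
\end{align}

On the other hand, the denominator of $S$ cancels against the density of $(Z,Y)$, leaving
\[
\E S=\iint\Pi\Bigl(\frac{z+ky}N\Bigr)\,e^{-k\ell(z)}\,q_*(y^{:,1})\dd y\dd z.
\]
Let $\Pi_1$ be the density of the first column under $\Pi$. We integrate in the following order.
\begin{itemize}
\item The last $k$ columns of $y$ turn the first factor into $(N/k)^{mk}\,\Pi_1\bigl((z^{:,1}+ky^{:,1})/N\bigr)$.
\item The last $k$ columns of $z$ now appear only in $e^{-k\ell(z)}$. By Lemma~\ref{lem:spacing}, applied to each row, they contribute at most $(N!/k^k)^me^{kH(q_*)}$, whatever the value of $z^{:,1}$.
\item The integral of $\Pi_1\bigl((z^{:,1}+ky^{:,1})/N\bigr)$ over $z^{:,1}$ is $N^m$, and that of $q_*(y^{:,1})$ is $1$.
\end{itemize}
Therefore
\begin{equation}\label{eq:upper}
\log\E S\le m\log\Bigl[\Bigl(\frac Nk\Bigr)^k\frac{N\cdot N!}{k^k}\Bigr]+kH(q_*).
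\end{equation}
The entropies in \eqref{eq:lower} and \eqref{eq:upper} cancel. Since $(N/k)^k\le e$ and $k!\le e\sqrt k\,(k/e)^k$,
\[
\frac{\alpha k}2\,\delta^2\le m\log\Bigl[\Bigl(\frac Nk\Bigr)^kN^2\,\frac{k!\,e^k}{k^k}\Bigr]
\le m\Bigl(2+\frac52\log N\Bigr).
\]
This proves the lemma and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of the claim in Remark~\ref{rem:example}}\label{sec:example}

Take $m=2$, $\alpha=1/(25N)$, $L=2$, $X_0=0$ and $V(x)=\frac12\|x\|^2+(1-\alpha)x_1x_2$. The standard normal law on $\R^2$ satisfies \eqref{eq:fixed}, so it is $q_*$. The independent coupling gives $D(q_Y,q_*)\le2$. The right side of \eqref{eq:false} is thus less than $5$ for small $h$.

Let $s_n$ be the inner product of the mean of $q_{X_n}$ with $(1,-1)/\sqrt2$, so that $\W^2(q_{X_n},q_*)\ge s_n^2$. By \eqref{eq:pavi}, given $X_n$, the variable $s_{n+1}$ has mean $(1-\alpha h)s_n$ and variance at least $2h/N$. Hence $\E s_{n+1}^2\ge(1-2\alpha h)\E s_n^2+2h/N$, and $\liminf_n\E s_n^2\ge1/(\alpha N)=25$. The left side of \eqref{eq:false} is therefore at least $5$ for every admissible $h$. \qed

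\section{Technical lemmas}\label{sec:tech}

\begin{lemma}\label{lem:lift}
Suppose that Assumption~\ref{ass} holds and $\nabla V(0)=0$. Then $\alpha I\preceq\nabla^2F\preceq LI$, $\nabla F(0)=0$, and
\[
\E(G_n\mid X_n)=\nabla F(X_n),\qquad\E(\|G_n\|^2\mid X_n)\le L^2\|X_n\|^2.
\]
\end{lemma}

\begin{proof}
The second derivative of $F$ at $A$ in a direction $U$ is $N\E_J\langle U^J,\nabla^2V(A^J)U^J\rangle$. By \eqref{eq:index}, it lies between $\alpha\|U\|^2$ and $L\|U\|^2$. Also,
\[
\frac{\partial F}{\partial A^{i,j}}(A)=N\,\E_J\bigl[\mathbf 1_{\{J_i=j\}}\partial_iV(A^J)\bigr]=\E_J[\partial_iV(A^J)\mid J_i=j],
\]
which vanishes at $A=0$. Given $X_n=A$, each summand of $G_n^{i,j}$ has the law of $\partial_iV(A^J)$ conditioned on $J_i=j$. This proves unbiasedness, and by Jensen's inequality it gives
\[
\E(\|G_n\|^2\mid X_n=A)\le\sum_{i,j}\E_J\bigl[|\partial_iV(A^J)|^2\mid J_i=j\bigr]
=N\E_J\|\nabla V(A^J)\|^2\le L^2\|A\|^2.\qedhere
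\]
\end{proof}

\begin{lemma}\label{lem:spacing}
Let $q$ be a positive, $C^1$, log-concave density on $\R$ with $j/N$-quantiles $a_j$, and let $k=N-1\ge1$. For every $x_1\in\R$,
\[
\int_{\R^k}\exp\Bigl(-k\sum_{j=1}^kq(a_j)(x_{(j+1)}-x_{(j)})\Bigr)\dd x_2\cdots\mathrm dx_N
=\frac{N!}{k^k\prod_{j=1}^kq(a_j)}\le\frac{N!}{k^k}\,e^{kH(q)}.
\]
\end{lemma}

\begin{proof}
Split the integral according to the $N!$ orderings of $x_1,\dots,x_N$. On each piece, the $k$ spacings are coordinates that range over $(0,\infty)^k$ with unit Jacobian. This proves the equality.

Let $\Phi$ be the distribution function of $q$ and put $\psi=q\circ\Phi^{-1}$, so that $q(a_j)=\psi(j/N)$. The derivative $\psi'=(\log q)'\circ\Phi^{-1}$ is nonincreasing. Hence $\psi$ is concave, and so is $\log\psi$. The order statistics $U_{(j)}$ of $k$ independent uniform variables on $(0,1)$ have means $j/N$. By Jensen's inequality,
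\[
\sum_{j=1}^k\log\psi(j/N)\ge\sum_{j=1}^k\E\log\psi(U_{(j)})=k\int_0^1\log\psi(u)\dd u=-kH(q).\qedhere
\]
\end{proof}

\section{Discussions}\label{sec:disc}

The proof assigns each error term to one lemma. Lemma~\ref{lem:dynamic} accounts for the initialization, the step size and the batches, and it is the only one of the two in which the value of $L$ matters. Lemma~\ref{lem:static} accounts for the number of particles. It does not refer to the algorithm, so it can be paired with any other sampler for $\Pi$.

The spacing argument uses the order of the real line, and we make no claim about multivariate blocks. The example in Section~\ref{sec:example} shows that the particle error is not bounded by a universal multiple of the error of independent sampling from $q_*$. Finding the correct particle term for block MFVI is a natural next problem.

\begin{thebibliography}{99}

\bibitem{BKM17} D.~M. Blei, A.~Kucukelbir and J.~D. McAuliffe. Variational inference: a review for statisticians. \emph{J. Amer. Statist. Assoc.} 112 (2017), 859--877.

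\bibitem{BL19} S.~Bobkov and M.~Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261 (2019), no.~1259.

\bibitem{Dal17} A.~S. Dalalyan. Further and stronger analogy between sampling and optimization: Langevin Monte Carlo and gradient descent. \emph{Conference on Learning Theory} (2017), 678--689.

\bibitem{DK19} A.~S. Dalalyan and A.~Karagulyan. User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient. \emph{Stochastic Process. Appl.} 129 (2019), 5278--5311.

\bibitem{DWZZ} Q.~Du, K.~Wang, E.~Zhang and C.~Zhong. A particle algorithm for mean-field variational inference. arXiv:2412.20385, version dated December 2025.

\bibitem{DM19} A.~Durmus and \'E.~Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25 (2019), 2854--2882.

\bibitem{KZCEL24} Y.~Kook, M.~S. Zhang, S.~Chewi, M.~A. Erdogdu and M.~Li. Sampling from the mean-field stationary distribution. \emph{Conference on Learning Theory} (2024), 3099--3136.

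\bibitem{Lac23} D.~Lacker. Independent projections of diffusions: gradient flows for variational inference and optimal mean field approximations. arXiv:2309.13332 (2023).

\bibitem{LMY24} D.~Lacker, S.~Mukherjee and L.~C. Yeung. Mean field approximations via log-concavity. \emph{Int. Math. Res. Not.} (2024), no.~7, 6008--6042.

\bibitem{Mal01} F.~Malrieu. Logarithmic Sobolev inequalities for some nonlinear PDE's. \emph{Stochastic Process. Appl.} 95 (2001), 109--132.

\bibitem{McC97} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{NV26} V.~Nguyen and T.~Vu. Stability of finite-batch particle mean-field variational inference beyond strong convexity. arXiv:2608.11486 (2026).

\bibitem{PP08} S.~Pal and J.~Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008), 2179--2207.

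\bibitem{Rey15} J.~Reygner. Chaoticity of the stationary distribution of rank-based interacting diffusions. arXiv:1408.4103 (2014).

\bibitem{RS58} C.~A. Rogers and G.~C. Shephard. Convex bodies associated with a given convex body. \emph{J. London Math. Soc.} 33 (1958), 270--281.

\end{thebibliography}

\end{document}
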